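\documentclass[twoside, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}{\mathrm{norm}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gSU}{\operatorname{\mathbf{SU}}}
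\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\title[Degree three invariants for arbitrary semisimple groups]
{Degree three invariants and unramified cohomology for arbitrary semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree $3$ cohomological invariants of every semisimple group $G$ over every field, including outer forms and mixed Dynkin types. We also compute the degree $3$ unramified cohomology of the classifying space $BG$, away from the characteristic. Modulo constants, it is an elementary abelian $2$-group described by the root datum and the Tits algebras of $G$. It vanishes for all quasi-split groups, but not for certain central products of four norm one groups of quaternion algebras.
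\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over a field $F$. Following Serre, a \emph{cohomological invariant} of degree $d$ attaches to each $G$-torsor over an extension $K/F$ a class in $H^d(K)=H^d(K,\Q/\Z(d-1))$, compatibly with field extensions. We write $\Inv^d(G)$ for the group of invariants and $\Inv^d(G)_{\norm}$ for the subgroup of those which vanish on the trivial torsor.

Let $G$ be semisimple, with universal cover $\tG$ and algebraic fundamental group $\pi$. The degree $3$ invariants of $\tG$ were found by Rost \cite{GMS}. For $G$ itself, Merkurjev \cite[Theorem 3.9]{Mer16} constructed an exact sequence
\[0\to \CH^2(BG)_{\mathrm{tors}}\to \Ext^1(\pi,\gm)\to \Inv^3(G)_{\norm}\to \frac{Q(G)}{\Dec(G)}\to \Ext^2(\pi,\gm),\]
where $Q(G)$ is the group of invariant quadratic forms and $\Dec(G)$ is generated by the second Chern classes of representations. He evaluated it for adjoint groups of inner type. Split simple groups are treated in \cite{Mer16,BR,LM}, and some other split groups in \cite{BDZ}. The subgroup of \emph{reductive} invariants was determined by Merkurjev for split groups of type $A$ \cite{MerA}, and by Baek for split groups of types $B$, $C$, $D$ \cite{Baek} and of exceptional types \cite{BaekE}.

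In this paper we compute the invariants with no restriction on $G$ or $F$. To state the result we need some notation. The absolute Galois group $\Gamma$ of $F$ acts on the based root datum of $G$. Hence it acts on the set $I$ of components of the Dynkin diagram, on the character group $Z=\bigoplus_{i\in I}Z_i$ of the center of $\tG$, and on the character group $R\subseteq Z$ of the center of $G$. We identify $Z/R$ with $\Hom(\pi,\Q/\Z)$ and put $R_i=R\cap Z_i$. An element $z\in Z$ defined over $K$ has a Tits algebra, with class $t(z)\in\Br(K)$. We call $z$ \emph{split} if $z\in R$ and $t(z)=0$ over the field of definition of $z$.

Each $i\in I$ gives an absolutely simple factor $\tG_i$ over its field of definition $F_i$. The \emph{type} of $i$ is that of $\tG_i$, with the conventions $B_1=C_1=A_1$, $B_2=C_2$, $D_3=A_3$. Let $q_i$ be its normalized Killing form. If $Z_i$ is cyclic of even order, $z_i$ denotes its element of order $2$. In type $A$, let $L_i/F_i$ be the least extension making $\tG_i$ inner, let $m_i=[Z_i:R_i]$, and let $e_i$ be the order of $t(R_i)\subseteq\Br(L_i)$. In type $D_n$, a \emph{vector class} is the class of the first fundamental weight if $n\geq5$, and any nonzero class defined over an odd degree extension of $F_i$ if $n=4$. Define integers $\ell_i$ as follows.
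\[
\begin{array}{l|l}
\text{type of } i & \ell_i\\ \hline
{}^1\!A_{n-1} & m_ie_i\\
{}^2\!A_{n-1} & m_ie_i \text{ if $n$ is a power of $2$ and either $m_ie_i=n$,}\\
 & \text{or $m_ie_i=n/2$ and $z_i$ is split; otherwise } 2m_ie_i\\
B_n\ (n\geq 3),\ G_2 & 2\\
C_n\ (n\geq 2) & 1 \text{ if $z_i$ is split; otherwise } 2\\
{}^1\!D_n,\ {}^2\!D_n\ (n\geq 4) & 2 \text{ if some vector class is split; otherwise } 4\\
{}^3\!D_4,\ {}^6\!D_4 & 6 \text{ if some vector class is split; otherwise } 12\\
F_4,\ {}^1\!E_6,\ {}^2\!E_6,\ E_7,\ E_8 & 6,\ 6,\ 12,\ 12,\ 60 \text{ respectively}
\end{array}
\]

Let $J=J(G)$ be the set of those $i$ of type ${}^1\!A_{n-1}$ ($n$ even), ${}^2\!A_{n-1}$ ($n$ a power of $2$), $C_n$ ($n$ odd) or $D_n$ ($n$ odd) for which $z_i\notin R$. We say that $i,j\in J$ are \emph{linked} if $z_i+z_j\in R$. This divides $J$ into \emph{linkage classes}. We add subsets of $I$ by symmetric difference. Let $\cU_0$ be the group generated by the traces $\Tr_{F'/F}\{i,j\}$, where $F'/F$ is finite separable and $\{i,j\}\subseteq J(G_{F'})$ is a linked pair, defined over $F'$ as a set, with $t(z_i+z_j)=0$ in $\Br(F')$. For $q=\sum d_iq_i$ put
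\[S(q)=\{i\in J\mid d_i/\ell_i \text{ is an odd integer}\}.\]

\begin{theorem}\label{thmA}
Let $G$ be a semisimple group over an arbitrary field $F$. Then $\CH^2(BG)$ is torsion free and there is an exact sequence
\[0\to \Ext^1(\pi,\gm)\to \Inv^3(G)_{\norm}\to Q_0(G)/\Dec(G)\to 0,\]
where
\begin{align*}
Q_0(G)&=\{q\in Q(G)\mid b_q(t_G)=\kappa(q)\},\\
\Dec(G)&=\Big\{q=\sum d_iq_i\in Q(\tG)\ \Big|\ \ell_i \text{ divides } d_i \text{ for all } i,\ S(q)\in\cU_0\Big\}.
\end{align*}
Here $b_q$ is the polar form of $q$, $t_G$ is the Tits class, and $\kappa(q)$ is the class of the explicit cocycle \eqref{kappa}.
\end{theorem}

Call a class in $Q_0(G)/\Dec(G)$ \emph{reductive} if over the separable closure it comes from a strict reductive envelope of $G$ \cite[\S10]{MerNR}. These classes form a group $\Inv^3(G)_{\red}$. Let $r_i=1$ in types $B_n$ and $C_{2n}$, and let $r_i$ be the exponent of $Z_i/R_i$ otherwise. Modulo $\Z$, the form $r_iq_i$ induces a character $\varepsilon_i$ of $\pi$ of order at most $2$.

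\begin{corollary}\label{corA}
For every semisimple group $G$,
\[\Inv^3(G)_{\red}=\Big\{\sum a_ir_iq_i\in Q(\tG)\ \Big|\ a_i\in\Z,\ \sum a_i\varepsilon_i=0\Big\}\Big/\Dec(G).\]
\end{corollary}

For split groups of types $B$, $C$, $D$ this is the group computed in \cite[Theorem 1.1]{Baek}. If $G$ is any group whose components all have type $B$ and rank at least $3$, the corollary reads $\Inv^3(G)_{\red}\simeq R^\Gamma$.

An invariant of order prime to $\chr F$ is \emph{unramified} if its values have trivial residues at all discrete valuations over $F$. Such invariants form the group $H^3_{\nr}(F(BG))$ \cite[Proposition 4.1]{MerNR}, and a nonconstant one shows that $BG$ is not retract rational \cite{MerRR}. Over an algebraically closed field of characteristic $0$, this group has no odd torsion \cite{MerNR}, and it vanishes when all components of $G$ have the same Dynkin type \cite{MerA2,Baek,BaekE}. Over arbitrary fields it was computed for simply connected groups by Merkurjev \cite{Mer02} and Garibaldi \cite{Gar}. Our second theorem computes it for all semisimple groups.

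Call $i$ \emph{special} in either of the following cases:
\begin{itemize}
\item $i$ has type ${}^2\!A$, $e_i$ is even, and $\ell_i=2m_ie_i$;
\item $i$ has type ${}^1\!D_4$ or ${}^3\!D_4$, $R_i=Z_i$, and $4\mid\ell_i$.
\end{itemize}
For $S\subseteq J$ and a subgroup $\Theta\subseteq\pi\rtimes\Gamma$, put $z_S=\sum_{i\in S}z_i$ and
\[S_\Theta=\{i\in S\mid \gamma i=i \text{ and } z_i(y)\neq0 \text{ for some } (y,\gamma)\in\Theta\}.\]
Call $S$ \emph{even} if it is $\Gamma$-stable and meets each linkage class in an even number of elements. Let $\cU$ be the group of even sets $S$ such that, for every open subgroup $\Theta$, the class $t(z_{S_\Theta})$ has trivial inflation to $H^2(\Theta,F_s^\times)$. It suffices to test the finitely many $\Theta$ which contain the kernel of the action of $\Gamma$ on the root datum.

\begin{theorem}\label{thmB}
Let $G$ be a semisimple group over an arbitrary field $F$ and let $p\neq\chr F$ be a prime. The $p$-primary part of $H^3_{\nr}(F(BG))/H^3(F)$ is trivial for odd $p$. For $p=2$ it is isomorphic to
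\[(\Z/2\Z)^s\oplus\cU/\cU_0,\]
where $s$ is the number of $\Gamma$-orbits of special components.
\end{theorem}

\begin{corollary}\label{corB}
$(1)$ If $G$ is quasi-split, then $H^3_{\nr}(F(BG))=H^3(F)$ away from the characteristic.

\noindent$(2)$ Suppose that $\Gamma$ acts trivially on $I$. For a linkage class $C$, let $k_C$ be the number of distinct elements $t(z_i)$, $i\in C$, and let $a_C$ be the dimension of their affine span over $\Z/2\Z$. Then $\cU/\cU_0$ has dimension $\sum_C(k_C-a_C-1)$.
\end{corollary}

If $G$ is simply connected, then $J=\emptyset$, so the summand $\cU/\cU_0$ does not occur in \cite{Mer02,Gar}. For an example, let $Q_1,\dots,Q_4$ be distinct quaternion algebras over $\Q$ with sum zero in $\Br(\Q)$, and let $G$ be the quotient of $\prod\gSL_1(Q_i)$ by the diagonal $\gmu_2$. There is one linkage class, with $k_C=4$ and $a_C=2$. Thus $BG$ is not retract rational, although the classifying spaces of its universal cover and of its adjoint group are stably rational.

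The proof of Theorem \ref{thmA} uses the Brylinski--Deligne classification of central extensions by $K_2$ \cite{BD} and the known orders of the Rost invariants. The proof of Theorem \ref{thmB} uses the vanishing statements of \cite{Mer02,Gar}, and loop torsors as in \cite{CGP}. We do not treat the $p$-primary unramified classes in characteristic $p$.

Section \ref{prelim} collects the tools. The groups $Q_0(G)$ and $\Dec(G)$ are computed in Sections \ref{secQ} and \ref{secDec}. Theorem \ref{thmA} is proved in Section \ref{secInv}, and Theorem \ref{thmB} in Section \ref{secNR}.

\section{Cohomological invariants of degree $3$}\label{prelim}

We write $F_s$ for the separable closure of $F$, $G_s$ for $G_{F_s}$, $\Gamma_K$ for the absolute Galois group of $K$, and $G_E$ for the twist of $G$ by a torsor $E$.

\subsection{Invariant quadratic forms}
Let $\Lambda=\bigoplus\Lambda_i$ and $\Lambda^\vee=\bigoplus\Lambda_i^\vee$ be the weight and coweight lattices. Let $X\subseteq\Lambda$ and $Y\subseteq\Lambda^\vee$ be the character and cocharacter lattices of $G$, $Y_r$ the coroot lattice, and $W$ the Weyl group. Thus $\pi=Y/Y_r$. The class of $\lambda\in\Lambda$ in $Z$ is $\bar\lambda$, and the fundamental weights of a component are $\omega_1,\omega_2,\dots$. The map $t$ is additive and takes traces to corestrictions.

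The group $Q(G)$ consists of the integer valued quadratic forms on $Y$ invariant under $W\rtimes\Gamma$. It lies in $Q(\tG)=(\bigoplus\Z q_i)^\Gamma$. For $x=\sum x_\mu e^\mu\in\Z[X]^W$ put $c(x)=\frac12\sum x_\mu\mu^2=-c_2(x)$. The group $\Dec(G)$ is generated by the $c(x)$, where $x$ is the character of a representation over $F$. It is the image of $\CH^2(BG)$ in $Q(G)$ \cite[\S3]{Mer16}, \cite[Corollary 3.2]{Tot}.

Let $\rho(\lambda)=\sum_{\mu\in W\lambda}e^\mu$ and $c(\lambda)=c(\rho(\lambda))$. For $\lambda\in\Lambda_i$ write $c(\lambda)=N(\lambda)q_i$. Then for $\lambda=\sum\lambda_i$ we have
\begin{equation}\label{cprod}
c(\lambda)=\sum_i N(\lambda_i)\Big(\prod_{j\neq i}|W\lambda_j|\Big)q_i.
\end{equation}
Clearly $N(a\lambda)=a^2N(\lambda)$. The pair $(N(\omega_1),N(\omega_2))$ equals $(1,2n-2)$ in type $C_n$ and $(2,4n-4)$ in type $D_n$. In type $A_{n-1}$ we have $N(\omega_k)=\binom{n-2}{k-1}=\binom{n-1}{k-1}\frac{n-k}{n-1}$. Hence, for a prime $p$,
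\begin{equation}\label{binom}
\ord_pN(\omega_k)=\ord_pk\quad\text{if $k=1$, or if $k$ is a power of $p$ and $pk\mid n$.}
\end{equation}

\subsection{Invariants and central extensions}
For a connected reductive group $H$, let $\cH(H)$ be the kernel of $H^4_{\et}(B_\bullet H,\Z(2))\to H^4_{\et}(F,\Z(2))$, where $B_\bullet H$ is the simplicial classifying scheme. Since $H^4_{\et}(K,\Z(2))=H^3(K)$, every class in $\cH(H)$ defines a normalized invariant. The following comparison is essentially known; see \cite[\S6]{EKLV}, \cite{BM}, \cite{Zhao}.

\begin{proposition}\label{compare}
The sequence $0\to\CH^2(BH)\to\cH(H)\to\Inv^3(H)_{\norm}\to0$ is exact, and $\cH(H)$ is the group of isomorphism classes of central extensions of $H$ by $K_2$.
\end{proposition}
\begin{proof}
Let $\underline H^3$ be the Zariski sheaf associated with $H^3(-,\Q/\Z(2))$. For a smooth simplicial scheme $V_\bullet$, the comparison of Zariski and \'etale motivic cohomology in weight two \cite{Kahn} gives an exact sequence
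\[0\to H^4_{\Zar}(V_\bullet,\Z(2))\to H^4_{\et}(V_\bullet,\Z(2))\to H^0(V_\bullet,\underline H^3)\to H^5_{\Zar}(V_\bullet,\Z(2)).\]
First take $V_\bullet=U^{\bullet+1}/H$, where $U\to U/H$ is a torsor and $U$ is open in a representation, with a rational point and with complement of codimension at least $3$. By homotopy invariance and localization, the outer terms are $\CH^2(BH)$ and $0$. The third term is $\Inv^3(H)$ by \cite[Theorem 3.4]{BM}. The second is $H^4_{\et}(B_\bullet H,\Z(2))$ by smooth descent. This gives the first assertion.

Now take $V_\bullet=B_\bullet H$. The third term is $H^3(F)$, so $\cH(H)=H^4_{\Zar}(B_\bullet H,\Z(2))$. In degrees at most $1$, the cohomology of $\Z(2)$ is a stable birational invariant and agrees with its \'etale version. Since $H^n$ is rational over $F_s$, the corresponding sheaves on $B_\bullet H$ are constant. Hence $\cH(H)=H^2_{\Zar}(B_\bullet H,K_2)$, which classifies central extensions \cite[\S1]{BD}.
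\end{proof}

We recall the results of Brylinski and Deligne \cite[\S\S2--4, Theorems 6.2 and 7.2]{BD}. Central extensions of $H$ by $K_2$ satisfy Galois descent. Let $T$ be a maximal torus of $H$, with cocharacter lattice $Y_T$. The category of extensions is equivalent, functorially in $(H,T)$, to the category of Galois equivariant triples $(q,\cE,\phi)$, where
\begin{itemize}
\item $q$ is a Weyl invariant quadratic form on $Y_T$, with polar form $b_q$;
\item $\cE$ is a central extension of $Y_T$ by $F_s^\times$ with commutator $(-1)^{b_q}$;
\item $\phi\colon\cE_{sc}\to\cE$ is a morphism of extensions over the inclusion of the coroot lattice, where $\cE_{sc}$ is attached canonically to $q$ and the simply connected cover of the derived group.
\end{itemize}
Conjugation by $u\in T(F_s)$ acts on $\cE$ as $b_q(u)^{\pm1}\in\Hom(Y_T,F_s^\times)$, with a universal sign. We call $q$ the \emph{form} of the class in $\cH(H)$. On $\CH^2(BH)$ it is the restriction to $T_s$.

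In particular $\cH(\tG)=Q(\tG)$, and the classes in $\cH(G)$ with form zero are identified with $\Ext^1(\pi,\gm)$ by taking $\cE/\phi(Y_r)$. This identification does not depend on $T$. Indeed, the normalizer of $T$ acts trivially on $\cE/\phi(Y_r)$, because the extension is trivial over the algebraic closure.

Twisting by a torsor does not change the form of a class. So let $\alpha$ be the invariant of a class with form $\sum d_iq_i$, let $E$ be a $G$-torsor over $K\supseteq F_i$, and let $E'$ be obtained from $E$ by a torsor $\xi$ under $(\tG_i)_E$. Then
\begin{equation}\label{twist}
\alpha(E')-\alpha(E)=d_i\,r(\xi),
\end{equation}
where $r$ is the generator of $\Inv^3((\tG_i)_E)_{\norm}$ with form $q_i$.

\subsection{Generic torsors and maximal tori}\label{tori}
The \emph{generic torsor} of a smooth group $H\subseteq\gSL_N$ is the generic fiber of $\gSL_N\to\gSL_N/H$. Its base field is a regular extension of $F$.

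\begin{lemma}\label{gmext}
Let $1\to\gm\to H'\to H\to1$ be a central extension. If the generic $H$-torsor lifts to $H'$, then the extension splits.
\end{lemma}
\begin{proof}
The group $H^2(\gSL_N/H,\gm)$ embeds in the Brauer group of the function field. Hence $\gSL_N\to\gSL_N/H$ lifts to an $H'$-torsor $E'$. The $\gm$-torsor $E'\to\gSL_N$ is trivial, so $E'$ carries an invertible function $f$ of weight one. Since $\gSL_N$ has only constant units, $f(eh)/f(e)$ depends only on $h\in H'$. It is a character which splits the extension.
\end{proof}

Let $\cA=\prod\cA_i\subseteq Y\otimes\Q$ be the closed fundamental alcove. It is a strict fundamental domain for $Y_r\rtimes W$, and its stabilizer in $(Y\rtimes W)\rtimes\Gamma$ is $\pi\rtimes\Gamma$. A \emph{lift} over $K$ is a continuous homomorphism $\theta\colon\Gamma_K\to\pi\rtimes\Gamma$ above $\Gamma_K\to\Gamma$, that is, a cocycle with values in $\pi$. It makes $\Gamma_K$ act on $\cA$ by affine maps.

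By a theorem of Gille \cite{Gil} and Raghunathan \cite{Rag}, every cocycle with values in $W$ is the type of a maximal torus of a quasi-split group. Thus, if $G$ is quasi-split, $G_K$ has a maximal torus $T_\theta$ with cocharacter lattice $Y$, on which $\Gamma_K$ acts through the linear part of $\theta$. The translation part of $\theta$ is a cocycle in this lattice lifting the given cocycle in $\pi$.

For general $G$, let $G_0$ be its quasi-split inner form and let $P$ be the torsor of inner isomorphisms $G_0\to G$. The extension $F(P)/F$ is regular and makes $G$ quasi-split.

\section{The group $Q_0(G)$}\label{secQ}

Let $T_0$, $\tilde T_0$ and $T_0^\circ$ be the $F$-tori with cocharacter lattices $Y$, $Y_r$ and $X$. The center of $\tG$ embeds in $\tilde T_0$, and we write $t_G\in H^2(F,T_0)$ for the image of the Tits class. For $q\in Q(G)$, the map $b_q\colon Y\to X$ gives a homomorphism $b_q\colon T_0\to T_0^\circ$.

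Choose an integral bilinear form $f$ on $Y$ with $f(y,y)=q(y)$. For $\sigma\in\Gamma$ the form $\sigma f-f$ is alternating. Choose a quadratic form $\eta_\sigma$ on $Y/2Y$, locally constant in $\sigma$, whose polar form is $\sigma f-f$ modulo $2$. Then $\sigma\eta_{\sigma'}-\eta_{\sigma\sigma'}+\eta_\sigma$ is linear, so it lies in $X/2X$. Let $\kappa(q)\in H^2(F,T_0^\circ)$ be the class of
\begin{equation}\label{kappa}
(\sigma,\sigma')\mapsto(\sigma\eta_{\sigma'}-\eta_{\sigma\sigma'}+\eta_\sigma)\otimes(-1)\in X\otimes F_s^\times.
\end{equation}
It is killed by $2$, and it is trivial for groups of inner type.

\begin{proposition}\label{propQ}
A form $q\in Q(G)$ is the form of a class in $\cH(G)$ if and only if $b_q(t_G)=\kappa(q)$.
\end{proposition}
\begin{proof}
Up to isomorphism, the only extension of $Y$ by $F_s^\times$ with commutator $(-1)^{b_q}$ is $\cE=F_s^\times\times Y$, with product $(a,y)(a',y')=(aa'(-1)^{f(y,y')},y+y')$. Consider the automorphisms of $\cE$ which act on both $F_s^\times$ and $Y$ as the same $\sigma\in\Gamma$. They form an extension $\mathcal P$ of $\Gamma$ by $T_0^\circ(F_s)$. The section $(a,y)\mapsto(\sigma(a)(-1)^{\eta_\sigma(\sigma y)},\sigma y)$ shows that its class is $\kappa(q)$.

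Let $\cW$ be the stabilizer in $\tG(F_s)\rtimes\Gamma$ of a Borel pair of $G_s$. It is an extension of $\Gamma$ by $\tilde T_0(F_s)$. Its class is, up to sign, the image of the Tits class: choosing lifts which also preserve a pinning, as is possible locally in the flat topology, gives the cocycle defining the Tits class.

An extension of $G$ by $K_2$ is an extension of $G_s$ with a semilinear action of $\Gamma$. The group $\tG(F_s)$ acts on any extension by conjugation, and $\tG(F_s)\rtimes\Gamma=\tG(F_s)\cW$. So an action of $\Gamma$ amounts to an action of $\cW$ extending the conjugation action of $\tilde T_0(F_s)$. By the classification over $F_s$, we therefore need two things:
\begin{itemize}
\item a homomorphism $\cW\to\mathcal P$ over $\Gamma$ which is $b_q^{\pm1}$ on $\tilde T_0(F_s)$;
\item a $\cW$-equivariant morphism $\phi\colon\cE_{sc}\to\cE$.
\end{itemize}
The first exists if and only if $b_q(t_G)=\pm\kappa(q)$, and the sign is irrelevant. Suppose it is given. The set of all $\phi$ is a torsor under $\Hom(Y_r,F_s^\times)$. The group $\tilde T_0(F_s)$ acts trivially on this set, since it acts on $\cE_{sc}$ and $\cE$ by the same formula. Hence $\Gamma$ acts on it. As $Y_r$ is a permutation module, Hilbert's Theorem 90 gives a fixed point.
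\end{proof}

\section{The subgroup $\Dec(G)$}\label{secDec}

We use three known results.
\begin{enumerate}
\item An irreducible representation $V$ of $G_s$ whose highest weight $\lambda$ is defined over a finite separable extension $F'$ descends to a homomorphism $G_{F'}\to\gSL_1(A_V)$ with $[A_V]=t(\bar\lambda)$. The characters of representations of $G$ are spanned by the elements $\operatorname{ind}(A_V)\Tr_{F'/F}V$ \cite{Tits}.
\item If $G$ is absolutely simple and simply connected, then $\Dec(G)=\ell_i\Z q_i$. In other words, in this case the table lists the orders of the Rost invariants \cite[Part II, \S\S11--16]{GMS}.
\item For split groups of types $B_n$ ($n\geq3$), $E_6$ and $E_7$, the adjoint and the simply connected groups have the same subgroup $\Dec$ \cite[\S4b]{Mer16}.
\end{enumerate}

\begin{lemma}\label{gens}
The group $\Dec(G)$ is generated by the forms $k\Tr_{F'/F}c(\lambda)$, where $F'/F$ is finite separable, $\lambda\in X$ is dominant and defined over $F'$, and $k\,t(\bar\lambda)=0$ in $\Br(F')$.
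\end{lemma}
\begin{proof}
With irreducible characters in place of orbit sums, this follows from (1) and from $\Dec(\gSL_1(A))=\exp(A)\Z q$. The irreducible characters and the orbit sums of a given class in $R$ are two bases of the same lattice, both permuted by the stabilizer of that class. So a member of either basis defined over $F'$ is an integral combination of traces to $F'$ of members of the other.
\end{proof}

\begin{lemma}\label{generic}
Let $E$ be the generic $G$-torsor. Then $\ell_i$ is the order of the Rost invariant of $(\tG_i)_E$. In particular, $\ell_i\mid d_i$ for every $\sum d_iq_i\in\Dec(G)$. If $G$ is split, the Tits map of $G_E$ has kernel $R$.
\end{lemma}
\begin{proof}
Let $z\in Z$ be defined over a finite separable extension $F'$. Its Tits class for $G_E$ is $t(z)\pm z_*(\partial E)$, where $\partial$ is the connecting map of $\tG\to G$. Suppose that this vanishes. Specializing at the base point of $\gSL_N/G$ gives $t(z)=0$ in $\Br(F')$. Lemma \ref{gmext}, applied to the push-out of $\tG$ along $z$, then gives $z\in R$. The converse is clear. So the first assertion follows from (2), and the last one is immediate. The second holds because twisting does not change $\Dec$.
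\end{proof}

\begin{lemma}\label{singles}
The form $\Tr_{F_i/F}(\ell_iq_i)$ lies in $\Dec(G)$ if $i\notin J$. Its double lies in $\Dec(G)$ if $i\in J$.
\end{lemma}
\begin{proof}
We may assume $F=F_i$. We apply Lemma \ref{gens} to weights in $X\cap\Lambda_i$. Types $B$, $E$, $F$, $G$ follow from (2) and (3), with a trace from the quadratic extension in type ${}^2\!E_6$. In types $C$ and $D$ use $2\omega_1$, $\omega_2$, and $\omega_1$ when it lies in $X$. In type $D_4$, number the diagram so that $\bar\omega_1$ is a vector class, split if possible, and take a trace from the cubic extension in the trialitarian case.

In type $A_{n-1}$ write $m=m_i$, $e=e_i$, and work at a prime $p$. Let $m_p$ be the $p$-part of $m$. If $p\nmid m$ or $p\mid n/m$, the weight $\lambda=(m/m_p)\omega_{m_p}\in X$ satisfies $\ord_pN(\lambda)=\ord_pm$ by \eqref{binom}. This gives the coefficient $[L_i:F]me$, up to a $p$-adic unit. Otherwise $\ord_p(2n)=\ord_p(2me)$, and the adjoint representation gives $2nq_i$. It remains to treat type ${}^2\!A_{n-1}$ with $n$ a power of $2$, $m<n$ and $\ell_i=me$. There we use $\omega_{n/2}$, for which $N$ is an odd multiple of $n/2$.
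\end{proof}

Write $J^s$, $\ell_i^s$, $S^s$ for the data attached to $G_s$. The ratio $\ell_i/\ell_i^s$ is odd for $i\in J$ and even for $i\in J^s\setminus J$. Hence $S(q)=S^s(q)$ whenever $\ell_i\mid d_i$ for all $i$.

Let $i\in J^s$. A minuscule coweight generating the center of $\tG_i$ has $q_i$-value $(n-1)/2n$, $n/4$ or $n/8$ in type $A_{n-1}$, $C_n$ or $D_n$. Therefore
\begin{equation}\label{half}
\ord_2(\ell_i^sq_i(y))=-1\quad\text{for all } y\in\Lambda^\vee \text{ with } z_i(y)\neq0.
\end{equation}
Since $z_i\notin R$, such a $y$ exists in $Y$. Thus $\ell_i^sq_i\notin Q(G_s)$.

For $i\in J$ put $\zeta_i=\omega_1$ in types $C$ and $D$. In type $A_{n-1}$ put $\zeta_i=(n/n')\omega_{n'/2}$, where $n'$ is the $2$-part of $n$. By the definition of $J$, these weights can be chosen $\Gamma$-equivariantly. They satisfy
\begin{equation}\label{zeta}
\bar\zeta_i=z_i,\qquad|W\zeta_i|\equiv2\bmod4,\qquad\ord_2(2N(\zeta_i))=\ord_2\ell_i.
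\end{equation}

\begin{lemma}\label{pairs}
Let $\lambda\in X$ be dominant and defined over $F'$. If $S^s(c(\lambda))$ is not empty, then it is a linked pair $\{i,j\}\subseteq J(G_{F'})$, and $z_i+z_j$ is a multiple of $\bar\lambda$.
\end{lemma}
\begin{proof}
Let $o_j$ be the $2$-part of the order of $\bar\lambda_j$. The orbit $W\lambda_j$ has sum zero, so $o_j$ divides $|W\lambda_j|$.

Let $i\in S^s(c(\lambda))$ and take $y$ as in \eqref{half}. The numbers $a_\mu=\langle\mu,y\rangle$, $\mu\in W\lambda_i$, have sum zero, are congruent modulo $\Z$, and lie in $o_i^{-1}\Z_{(2)}$. So
\[2N(\lambda_i)q_i(y)=\sum a_\mu^2=\sum a_\mu(a_\mu-a_{\lambda_i})\in o_i^{-1}\Z_{(2)},\]
and this sum lies in $2\Z_{(2)}$ if $o_i=1$. By \eqref{half}, we must have $o_i>1$, and $\ord_2N(\lambda_i)\geq\ord_2(\ell_i^s/o_i)$. By \eqref{cprod}, the $2$-part of $\prod_{j\neq i}|W\lambda_j|$ is at most $o_i$. On the other hand $o_i\leq\max_{j\neq i}o_j$, since otherwise $z_i$ would be a multiple of $\bar\lambda\in R$.

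Hence there is exactly one $j\neq i$ with $o_j>1$, and $o_j=o_i$ is the $2$-part of $|W\lambda_j|$. It follows that $S^s(c(\lambda))\subseteq\{i,j\}$. Equality holds, for otherwise Lemma \ref{singles} would give $\ell_i^sq_i\in Q(G_s)$. Since $o_i=o_j$, some multiple of $\bar\lambda$ equals $z_i+z_j$.

Suppose that $j$ has type ${}^2\!A_{n-1}$ over $F'$. Then $\lambda_j$ is self-dual, so $o_j=2$. Its coordinates, normalized to have sum zero, lie in $\frac12+\Z$, and half of them are positive. Thus $\binom n{n/2}$ divides $|W\lambda_j|$, which is $2$ modulo $4$. So $n$ is a power of $2$. Hence $j\in J(G_{F'})$, and likewise $i\in J(G_{F'})$.
\end{proof}

\begin{proposition}\label{propDec}
A form $q=\sum d_iq_i\in Q(\tG)$ lies in $\Dec(G)$ if and only if $\ell_i\mid d_i$ for all $i$ and $S(q)\in\cU_0$.
\end{proposition}
\begin{proof}
By Lemmas \ref{generic} and \ref{singles}, it suffices to show that $S^s(\Dec(G))=\cU_0$. A generator in Lemma \ref{gens} has trivial image unless $k$ is odd and Lemma \ref{pairs} applies. In that case $t(z_i+z_j)=0$ in $\Br(F')$, so the image lies in $\cU_0$. Conversely, let $\Tr_{F'/F}\{i,j\}$ be a generator of $\cU_0$. Choose the weights $\zeta_i,\zeta_j$ for the group $G_{F'}$. Then $\Tr_{F'/F}c(\zeta_i+\zeta_j)$ lies in $\Dec(G)$, and it has the required image by \eqref{cprod} and \eqref{zeta}.
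\end{proof}

\section{Degree $3$ invariants for semisimple groups}\label{secInv}

\begin{proposition}\label{inject}
Let $h\in\Ext^1(\pi,\gm)\subseteq\cH(G)$. Suppose that the invariant of $h$ is zero, or that it is unramified of order prime to $\chr F$. Then $h=0$.
\end{proposition}
\begin{proof}
The splittings of an extension of $\pi$ by $\gm$ form a finite scheme. So $\Ext^1(\pi,\gm)$ injects under regular field extensions, and we may assume that $G$ is quasi-split. Let $\theta$ be the lift over $K$ given by the generic $\pi$-torsor, and let $T=T_\theta$. The translation part of $\theta$ is a class $y\in H^1(K,Y_T)$. It defines an extension $0\to Y_T\to Y_{T'}\to\Z\to0$, and hence an exact sequence of tori
\[1\to T\to T'\xrightarrow{\ \chi\ }\gm\to1.\]

Since $BT\to BT'$ is a $\gm$-torsor, the map $\CH^2(BT')\to\CH^2(BT)$ is onto, and every unramified invariant of $T$ extends to $T'$. By Proposition \ref{compare}, $h|_T$ extends to a class $h'\in\cH(T')$. The form of $h'$ vanishes on $Y_T$, so it equals $\chi\psi$ for a character $\psi$ of $T'$ defined over $K$. After subtracting $c_1(\chi)c_1(\psi)$, which is trivial on $T$, we may assume that this form is zero.

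Then the equivariant extension $\cE$ of $Y_T$ attached to $h$ extends to a commutative equivariant extension of $Y_{T'}$. Hence $y$ lifts to $H^1(K,\cE)$. So the generic $\pi$-torsor lifts to the extension $h$, and $h=0$ by Lemma \ref{gmext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{propQ}, $\cH(G)$ is an extension of $Q_0(G)$ by $\Ext^1(\pi,\gm)$. By Proposition \ref{inject}, $\CH^2(BG)$ meets $\Ext^1(\pi,\gm)$ trivially, so it maps isomorphically onto $\Dec(G)$. Now apply Propositions \ref{compare} and \ref{propDec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
By \cite[Proposition 7.1]{LM}, a form $q=\sum d_iq_i\in Q(G)$ is reductive over $F_s$ if and only if $q(\alpha^\vee)\omega_\alpha\in X$ for each simple root $\alpha$. This says that $b_q(\Lambda^\vee)\subseteq X$, or equivalently that $r_i\mid d_i$ for all $i$. In particular, the polar form of $r_iq_i$ is integral on the projection $Y_i$ of $Y$ to $\Lambda_i^\vee$, so $\varepsilon_i$ is a character. A form $\sum a_ir_iq_i$ is integral on $Y$ exactly when $\sum a_i\varepsilon_i=0$.

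It remains to show that such a form $q$ lies in $Q_0(G)$. The map $b_q$ factors through the adjoint torus, so $b_q(t_G)=0$. To prove $\kappa(q)=0$, we may assume that $\chr F\neq2$ and pass to an extension of odd degree. So we may assume that the stabilizer of each $i$ acts on $Y_i$ through a group of order at most $2$. It then permutes a basis $\{x_a\}$ of $\Hom(Y_i,\Z/2\Z)$, and hence the basis of symmetric bilinear forms consisting of the $x_a^{\otimes2}$ and the $(x_a+x_b)^{\otimes2}$.

Therefore $b_q\equiv\sum_{x\in\Sigma}x\otimes x$ modulo $2$, for a finite $\Gamma$-set $\Sigma$ of linear forms. As $b_q(y,y)$ is even, the induced map $Y\to(\Z/2\Z)^\Sigma$ takes values in the vectors of even weight. Consider the Clifford algebra over $F_s$ of the sum of squares indexed by $\Sigma$. The nonzero multiples of its even monomials form an equivariant extension of the group of these vectors by $F_s^\times$. Its pull-back to $Y$ has commutator $(-1)^{b_q}$. So the extension $\mathcal P$ splits and $\kappa(q)=0$.
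\end{proof}

\section{Unramified invariants for semisimple groups}\label{secNR}

We use the following part of the results of \cite{Mer02,Gar}. Let $H$ be absolutely simple and simply connected. If $H$ is quasi-split, or if its type is not ${}^2\!A$, ${}^1\!D_4$ or ${}^3\!D_4$, then $H$ has no nonzero normalized unramified invariant of degree $3$.

\begin{lemma}\label{first}
Let $\alpha\in\Inv^3(G)_{\norm}$ be unramified of $p$-power order, $p\neq\chr F$. Let $\sum d_iq_i$ be the form of a class in $\cH(G)$ above $\alpha$. Then $\ell_i\mid2d_i$ for all $i$. Moreover $\ell_i\mid d_i$, unless $i$ has type ${}^2\!A$ with $\ell_i=2m_ie_i$, or type ${}^1\!D_4$ or ${}^3\!D_4$ with $4\mid\ell_i$. If $p$ is odd, then $\alpha=0$.
\end{lemma}
\begin{proof}
Let $E$ be the generic torsor. By \eqref{twist}, the invariant $d_ir$ of $(\tG_i)_E$ is unramified, and $r$ has order $\ell_i$ by Lemma \ref{generic}. This settles all types but three. In type ${}^2\!A$, extension to $L_i$ gives $m_ie_i\mid d_i$. In types ${}^1\!D_4$ and ${}^3\!D_4$, a regular extension making the group quasi-split gives $2\mid d_i$ and $6\mid d_i$ respectively. Thus $4\sum d_iq_i\in\Dec(G)$, and $4\alpha=0$ by Proposition \ref{inject}.
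\end{proof}

From now on $\chr F\neq2$. Let $\cN(G)$ be the group of forms of those classes in $\cH(G)$ whose invariant is unramified of $2$-power order. By Proposition \ref{inject}, the group to be computed is $\cN(G)/\Dec(G)$.

\begin{lemma}\label{fields}
$(1)$ For each open subgroup $\Theta\subseteq\pi\rtimes\Gamma$ there is a lift with image $\Theta$ over a field $K$ such that $H^2(\Theta,F_s^\times)\to\Br(K)$ is injective.

\noindent$(2)$ An even set $S$ lies in $\cU$ if and only if $t(z_{S_\Theta})=0$ in $\Br(K)$ for all $K/F$ and all lifts over $K$, where $\Theta$ is the image of the lift.

\noindent$(3)$ If $\Gamma$ acts trivially on $I$, an even set $S$ lies in $\cU$ if and only if $t(z_{S\cap C})=0$ in $\Br(F)$ for each linkage class $C$.
\end{lemma}
\begin{proof}
(1) Let $\pi\rtimes\Gamma$ act on $\Omega=F_s(u_y\mid y\in\pi)$, permuting the variables, and put $K=\Omega^\Theta$. Since $\Omega^\times/F_s^\times$ is a permutation module, its $H^1$ vanishes, which gives the injectivity.

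(2) One direction follows from (1). For the other, multiply the image of the lift by the kernel of the action of $\Gamma$ on $X$. This gives an open subgroup and does not change $S_\Theta$.

(3) Each $S_\Theta$ is a union of sets $S\cap C$, so the condition is sufficient. Let $i\in C$. The groups $\pi\rtimes\Gamma$ and $\ker(z_i)\rtimes\Gamma$ give the sets $S$ and $S\setminus C$. Both contain $\Gamma$, so inflation to them is injective. Hence the condition is necessary.
\end{proof}

\subsection{Residues}
Call $x\in\Z[X]^W$ \emph{admissible} if it is a sum of elements $k\Tr_{F'/F}\rho(\lambda)$, where $\lambda\in X$ is dominant and defined over $F'$, and $2k\,t(\bar\lambda)=0$ in $\Br(F')$. As in Lemma \ref{gens}, we may rewrite $x$ as a sum of elements $k\Tr_{F'/F}V$ with $V$ irreducible and $2k[A_V]=0$. A $G$-torsor $E$ gives an $\gSL_1(A_V)$-torsor, that is, a scalar $\nu_V(E)$ modulo reduced norms. Put
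\[\alpha_x(E)=\sum\operatorname{cor}_{F'/F}\big(k\,(\nu_V(E))\cup[A_V]\big).\]
The invariant $(\nu)\cup[A]$ generates $\Inv^3(\gSL_1(A))_{\norm}$ \cite[Part II, \S11]{GMS}, and each term above is killed by $2$. So $\alpha_x$ is the invariant of a class with form $c(x)$. It vanishes over $F(P)$.

Write $x=\sum_{z\in R}x_z$ according to the classes of the weights. For $v\in\cA$ put
\[\age\Big(\sum n_\mu e^\mu,v\Big)=\sum n_\mu\{\langle\mu,v\rangle\},\qquad a(x,v)=\sum_{z\in R}\age(x_z,v)\,z\in R,\]
where $\{\cdot\}$ is the fractional part. The ages are integers because each orbit has sum zero. They do not change when $v$ is moved by $Y\rtimes W$. Hence $a(x,v)$ is defined over $K$ if $v$ is fixed by a lift over $K$.

An \emph{extremal pair} $(\theta,v)$ over $K$ consists of a lift $\theta$ and a vertex $v$ of the polytope $\cA^\theta$ of its fixed points. Let $\Theta$ be the image of $\theta$, and $\Theta_i$ the stabilizer of $i$ in $\Theta$. Then $\cA^\theta$ is the product of the $\cA_i^{\Theta_i}$ over representatives of the $\Theta$-orbits, and $v_i$ is a vertex of $\cA_i^{\Theta_i}$. The fixed space of the stabilizer $W_v$ of $v$ in $Y_r\rtimes W$ is the affine span of the smallest face of $\cA$ containing $v$. Therefore
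\begin{equation}\label{nofixed}
\text{the linear parts of $W_v$ and $\Theta_i$ have no common nonzero fixed vector in $\Lambda_i$.}
\end{equation}

\begin{proposition}\label{criterion}
Let $x$ be admissible. Then $\alpha_x$ is unramified if and only if $t(a(x,v))=0$ in $\Br(K)$ for all $K/F$ and all extremal pairs $(\theta,v)$ over $K$.
\end{proposition}
\begin{proof}
Let $O\supseteq F$ be a complete discrete valuation ring with uniformizer $\tau$, fraction field $\hat K$ and residue field $K$. A \emph{loop} is a $G$-torsor $E$ over $O$ together with a homomorphism $\varphi\colon\gmu_n\to G_E$. Twisting $E$ by the image of $(\tau)\in H^1(\hat K,\gmu_n)$ gives a torsor $E_\varphi$ over $\hat K$. A point $v\in\frac1nY$ defines a homomorphism $\varphi_v$ from $\gmu_n$ to a maximal torus. We claim that, if the reduction of $\varphi$ is geometrically conjugate to $\varphi_v$, then
\begin{equation}\label{residue}
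\partial\,\alpha_x(E_\varphi)=t(a(x,v)).
\end{equation}
Indeed, the action of $\varphi$ on $V$ extends to a cocharacter of the twist of $\gGL_1(A_V)$ with weights in $[0,n)$. Its reduced norm has degree $n\age(V,v)$. So $\nu_V(E_\varphi)$ is a unit times $\tau^{\pm\age(V,v)}$. Residues commute with corestriction, and \eqref{residue} follows.

Assume the condition of the proposition, and take a $G$-torsor over $\hat K$. To compute its residue we may make finite extensions of odd degree. By \cite[Theorem 1.3]{CGR}, the torsor reduces to a finite $F$-subgroup of $G$. After a purely inseparable extension, we may take this subgroup \'etale. After a further extension of odd degree, the subgroup and the torsor are split by a Galois $2$-extension, which is tame. The tame Galois group is the semidirect product of the inertia group and $\Gamma_K$. Restricting the cocycle to the two factors shows that the torsor has the form $E_\varphi$, with $n$ a power of $2$.

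The reduction of $\varphi$ lies in a maximal $K$-torus $T$ of $G_E$. Identify its cocharacter lattice with $Y$ so that $\varphi=\varphi_v$ with $v\in\cA$. Each $\gamma\in\Gamma_K$ fixes $v$ modulo $Y$. So it acts as the linear part of a unique element of $(Y\rtimes W)\rtimes\Gamma$ which lies above $\gamma$ and fixes $v$. Write this element as $w_\gamma\theta(\gamma)$, with $w_\gamma\in Y_r\rtimes W$ and $\theta(\gamma)\in\pi\rtimes\Gamma$. Then $\theta$ is a lift, and both factors fix $v$ because $\cA$ is a strict fundamental domain.

Choose a vertex $v'$ of $\cA^\theta$ in the smallest face containing $v$. It is fixed by all $w_\gamma$, so $v'-v$ is $\Gamma_K$-invariant. Hence $\varphi_{v'}\varphi_v^{-1}$ factors through a split subtorus of $T$, and $\varphi_v$ and $\varphi_{v'}$ give the same torsor over $K((\tau))$. By \eqref{residue}, $t(a(x,v))=t(a(x,v'))=0$. So $\alpha_x$ is unramified.

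Conversely, let $\alpha_x$ be unramified and let $(\theta,v)$ be an extremal pair over $K$. Then $\varphi_v\colon\gmu_n\to T_\theta\subseteq(G_0)_K$ is defined over $K$. Its connected centralizer $M$ has no nontrivial character over $K$, by \eqref{nofixed}. Embed $G$ in $\gSL_N$ and consider the $K$-variety
\[\mathcal Y=(\gSL_N\times P)/(G\times M).\]
Over $K(P)$ it becomes $\gSL_N/M$. So its geometric units are constant, and its geometric Picard group is the character module of $M$. By the Hochschild--Serre sequence, $\Br(K)\to\Br(K')$ is injective for $K'=K(\mathcal Y)$.

The generic point of $\mathcal Y$ gives a $G$-torsor $E$ over $K'$ such that $G_E$ is the twist of $G_0$ by a torsor under the image of $M$ in the adjoint group. As $M$ centralizes $\varphi_v$, we get a loop over $K'[[\tau]]$ geometrically conjugate to $\varphi_v$. By \eqref{residue}, $t(a(x,v))$ vanishes over $K'$, and hence over $K$.
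\end{proof}

\subsection{Construction of unramified invariants}
For an even set $S$ put
\[x_S=\sum\rho(\zeta_i+\zeta_j),\]
the sum being over the linked pairs $\{i,j\}\subseteq S$. For a special $i$ put
\[x_i=\begin{cases}\frac{e_i}2\big(\rho(\lambda)+\rho(-\lambda)\big)&\text{in type }{}^2\!A,\\ \rho(\omega_1)+\rho(\omega_3)+\rho(\omega_4)&\text{in type }D_4,\end{cases}\]
where $\lambda=(m_i/m)\omega_m$ and $m$ is the $2$-part of $m_i$. The elements $x_S$ and $\Tr_{F_i/F}x_i$ are admissible. By \eqref{cprod}, \eqref{binom} and \eqref{zeta}, up to $2$-adic units in the coefficients,
\begin{equation}\label{cx}
c(x_S)=\sum_{i\in S}\ell_iq_i,\qquad c(x_i)=\tfrac12\ell_iq_i.
\end{equation}

\begin{lemma}\label{mult}
Let $(\theta,v)$ be an extremal pair, and let $\lambda\in\Lambda_i$ be a dominant weight fixed by the image of $\Theta_i$ in $\Gamma$. For $b\in\Q/\Z$, let $f(b)$ be the number of $\mu\in W\lambda$ with $\langle\mu,v\rangle\equiv b$. Then $f(b+\bar\lambda(y))=f(b)$ for all $(y,\gamma)\in\Theta_i$. If all these $\bar\lambda(y)$ vanish, then $f(b)\bar\lambda=0$ for every $b$.
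\end{lemma}
\begin{proof}
The element $(y,\gamma)$ fixes $v$. Its linear part permutes $W\lambda$, and its translation part has class $y$. This gives the first claim. In the second case, the sum of the weights counted by $f(b)$ is fixed by the linear parts of $\Theta_i$ and $W_v$. It is zero by \eqref{nofixed}, and its class is $f(b)\bar\lambda$.
\end{proof}

\begin{lemma}\label{values}
Let $(\theta,v)$ be an extremal pair over $K$. Then $a(x_S,v)=z_{S_\Theta}$ for every even set $S$, and $t(a(\Tr_{F_i/F}x_i,v))=0$ for every special $i$.
\end{lemma}
\begin{proof}
For $i\in S$, let $u_i=1$ if $i\in S_\Theta$ and $u_i=0$ otherwise. Let $f_i$ be the multiset of values of $W\zeta_i$ at $v$, viewed in the group ring $\Z[\Q/\Z]$. By Lemma \ref{mult} and \eqref{zeta}, we have $f_i=(1+[u_i/2])g_i$ for a multiset $g_i$ of odd size. The elements of $f_i$ have sum zero, so twice the sum of the elements of $g_i$ is $u_i/2$.

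Let $\{i,j\}$ be a linked pair and $g=g_ig_j$. Then $\sum_{b\in g}\{2b\}\equiv(u_i+u_j)/2$ modulo $\Z$. If $u_i=u_j=0$, the age of $\rho(\zeta_i+\zeta_j)$ is $4\sum_{b\in g}\{b\}$, which is even. Otherwise $f_if_j=2(1+[1/2])g$, and the age is
\[2\sum_{b\in g}\big(\{2b\}+\tfrac12\big)\equiv u_i+u_j+1\pmod2.\]
In all cases the age is congruent to $u_iu_j$.

Let $i\in S_\Theta$ have linkage class $C$. The map $(y,\gamma)\mapsto z_i(y)$ is a nontrivial character of $\Theta_i$. It vanishes on the stabilizer of every element of $(S\setminus S_\Theta)\cap C$. So the $\Theta_i$-orbits in this set have even size, and $|S_\Theta\cap C|$ is even. Therefore $a(x_S,v)=\sum u_iu_j(z_i+z_j)=z_{S_\Theta}$.

The second class in the lemma is a sum of corestrictions, indexed by the $\Gamma_K$-orbits of conjugates of $i$. So it suffices to show that $t(a(x_i,v))=0$ when $K\supseteq F_i$. In type ${}^2\!A$, let $a_\pm$ be the age of $\rho(\pm\lambda)$. Then $a(x_i,v)=\frac{e_i}2(a_+-a_-)\bar\lambda$. If $L_i\not\subseteq K$, Galois invariance gives $a_+=a_-$. If $L_i\subseteq K$, Lemma \ref{mult} gives $(a_++a_-)\bar\lambda=\sum_{b\neq0}f(b)\bar\lambda=0$. Hence $a(x_i,v)=e_ia_+\bar\lambda$, which is killed by $t$.

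In type $D_4$, if $\Gamma_K$ permutes the nonzero classes cyclically, then the invariant element $a(x_i,v)$ is zero. Otherwise $\Theta_i$ acts trivially on $\cA_i$, so $v_i$ is a vertex of $\cA_i$. The three ages are then $0$, $2$ or $4$, and again $a(x_i,v)=0$.
\end{proof}

\subsection{Quasi-split unitary factors}
The invariants $\alpha_x$ vanish for quasi-split groups, so Proposition \ref{criterion} says nothing about them. For factors of type ${}^2\!A$ we exhibit a ramified value directly.

\begin{lemma}\label{unitary}
Let $G$ be quasi-split, let $i$ have type ${}^2\!A_{n-1}$, and let $m$ be the $2$-part of $m_i$. If $k=n/m\geq3$, then $2m\mid d_i$ for every $\sum d_jq_j\in\cN(G)$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the unramified invariant. We may assume that $F=F_i$. After pulling back along an isogeny of odd degree, we may also assume that $\pi$ is a $2$-group. Then $m=m_i$, and $m\mid d_i$ by Lemma \ref{first}.

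Write $L=L_i=F(\sqrt\delta)$ and $\tG_i=\gSU(V)$. Let $V'$ be a hermitian space of dimension $m$ over $L$ with $\gSU(V')$ quasi-split. The kernel $\gmu$ of $\tG\to G$ acts on $V$ by scalars of order dividing $m$. Let it act on $V'$ by the same scalars. We replace $G$ by $(\tG\times\gSU(V'))/\gmu$ and $\alpha$ by its pull-back.

Now $G$ maps to $\gSU(h)$, where $h$ is the hermitian form on $V\otimes V'^*$. The Rost invariant of $\gSU(h)$ has order $2$. It sends $h'$ to the Arason invariant of $h'(u,u)-h(u,u)$ \cite[\S31]{KMRT}. Let $\beta$ be its pull-back to $G$. Its form has coefficient $m$ at $q_i$.

Take a lift $\theta$ with image $\pi\rtimes\Gamma$ over a field $K$. Number the vertices of $\cA_i$ by $\Z/n\Z$, with the origin numbered $0$, so that $\pi$ acts by the translations by multiples of $k$ and $\Gamma$ acts by $\pm1$. Let $v_i$ be the barycenter of the $2m$ vertices congruent to $\pm1$ modulo $k$. Let the other components of $v$ be the barycenters of the alcoves. Then $v$ is fixed by $\theta$, so $\varphi=\varphi_v$ is a homomorphism to $T_\theta$ defined over $K$.

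Modulo $\Z$, the weights of $V$ take at $v$ each value in $\frac12+\frac1m\Z$ twice, and each value in $\frac12+\frac1{2m}+\frac1m\Z$ exactly $k-2$ times. The weights of $V'$ take each of the latter values once. So the centralizer $M$ of $\varphi$ in $\tG_i$ is a form of $\mathbf S(\gGL_2^m\times\gGL_{k-2}^m)$. As an $M$-module, the eigenspace of $V\otimes V'^*$ for the value $\frac12$ is the sum of the $m$ blocks of one of these two families. Its determinant is a homomorphism $\psi\colon M\to\mathbf U_1$ to the norm one torus of $LK/K$.

Since $\pi$ permutes each family transitively, the characters of $M$ over $LK$ are the multiples of $\psi$. The nontrivial automorphism $\sigma$ of $LK/K$ sends $\psi$ to $-\psi$. So $\psi$ is not of the form $\chi-\sigma\chi$ with $\chi$ defined over $LK$. This means that the pull-back under $\psi$ of
\[1\to\gm\to R_{LK/K}\gm\to\mathbf U_1\to1\]
does not split. By Lemma \ref{gmext}, the generic $M$-torsor $\xi$, defined over a field $K'$, satisfies $(\delta)\cup\psi(\xi)\neq0$ in $\Br(K')$.

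Let $E$ be the $G$-torsor over $K'((\tau))$ given by $\varphi$, and let $E'$ be its twist by $\xi$. The eigenspaces of $\varphi$ for the values $b$ and $b'$ are orthogonal unless $b+b'=0$. Let $h_0$ and $h_{1/2}$ be the restrictions of $h$ to the eigenspaces for $0$ and $\frac12$. Up to hyperbolic forms, $E$ and $E'$ give the hermitian forms $h_0\perp\tau h_{1/2}$ and $h_0^\xi\perp\tau h_{1/2}^\xi$. Therefore
\[\partial\big(\beta(E')-\beta(E)\big)=(\delta)\cup\big(\det h^\xi_{1/2}/\det h_{1/2}\big)=(\delta)\cup\psi(\xi)\neq0.\]
By \eqref{twist}, $\alpha(E')-\alpha(E)=\frac{d_i}m\big(\beta(E')-\beta(E)\big)$. Since $\alpha$ is unramified, $d_i/m$ is even.
\end{proof}

\subsection{The group of unramified invariants}

\begin{proposition}\label{classify}
A form $q=\sum d_iq_i\in Q(\tG)$ lies in $\cN(G)$ if and only if $\ell_i\mid2d_i$ for all special $i$, $\ell_i\mid d_i$ for all other $i$, and $S(q)\in\cU$.
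\end{proposition}
\begin{proof}
Let $N_0$ be the odd part of $\prod\ell_i$. Suppose that $q$ satisfies the conditions. Put $D=\{i\mid\ell_i\nmid d_i\}$ and
\begin{equation}\label{defx}
x=N_0\Big(x_{S(q)}+\sum_{i\in D/\Gamma}\Tr_{F_i/F}x_i\Big).
\end{equation}
By \eqref{cx} and Lemma \ref{singles}, $q\equiv c(x)$ modulo $\Dec(G)$. The invariant $\alpha_x$ is unramified by Proposition \ref{criterion} and Lemmas \ref{values} and \ref{fields}(2). So $q\in\cN(G)$.

We prove the converse by induction on $|\pi|$, for all groups and all fields at once. Let $q\in\cN(G)$, with unramified invariant $\alpha$.

\textbf{Case 1}: $G$ is split. Let $\chi_0$ be a character of $\pi$ of order $2$. Let $G(\chi_0)$ be the double cover of $G$ with fundamental group $\ker\chi_0$, twisted by the generic $G$-torsor. Then $q\in\cN(G(\chi_0))$, and the induction hypothesis applies to this group. Its Tits map has kernel $R$ by Lemma \ref{generic}.

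By Lemma \ref{first}, we have $\ell_i\mid d_i$ unless $i$ has type $D_4$ and $R_i=0$. In that case take for $\chi_0$ a nonzero element of $Z_i$. For $G(\chi_0)$, the component $i$ is not special and has $\ell_i=4$. So $4\mid d_i$.

Next we show that $S=S(q)$ is even. For a character $\chi$ of order $2$, put $C_\chi=\{i\in J\mid z_i=\chi \text{ on } \pi\}$. Suppose first that $\chi$ is the only such character. If $|S|$ were odd, Proposition \ref{propDec} would give $\ell_iq_i\in q+\Dec(G)\subseteq Q(G)$ for $i\in S$, contrary to \eqref{half}.

Otherwise choose $\chi_0\neq\chi$. Then $C=C_\chi\cup C_{\chi+\chi_0}$, if not empty, is a linkage class of $G(\chi_0)$, and its members have the same $R_i$ and $\ell_i$ as for $G$. By induction and Lemma \ref{fields}(3), $z_{S\cap C}$ lies in the kernel $R$ of the Tits map. That is,
\[|S\cap C_\chi|\,\chi+|S\cap C_{\chi+\chi_0}|\,(\chi+\chi_0)=0.\]
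The two characters are independent, so $|S\cap C_\chi|$ is even.

\textbf{Case 2}: $G$ is quasi-split. If $i$ has type ${}^1\!D_4$ or ${}^3\!D_4$ and $4\mid\ell_i$, then $R_i=0$, so $4\mid d_i$ by Case 1 over $F_s$. If $i$ has type ${}^2\!A$ and $\ell_i=2m_i$, then Lemma \ref{unitary} applies. With Lemma \ref{first}, this gives $\ell_i\mid d_i$ for all $i$. The set $S(q)=S^s(q)$ is even by Case 1. As $t=0$, it lies in $\cU$.

\textbf{Case 3}: $G$ is arbitrary. Apply Case 2 over $F(P)$. It shows that $S(q)$ is even, and that $d_i$ is divisible by the number $\ell_i$ of the quasi-split form. Let $D$ be as above, and suppose that $i\in D$ is not special. By Lemma \ref{first} and the table, there are two possibilities:
\begin{enumerate}
\item[(a)] $i$ has type ${}^2\!A_{n-1}$, $n$ is a power of $2$, and $m_i=n/2$;
\item[(b)] $i$ has type ${}^1\!D_4$ and $|R_i|=2$.
\end{enumerate}
In both, $R_i=\{0,z\}$ with $t(z)\neq0$ in $\Br(F_i)$. Put $x_i=\rho(\omega)$, where $\omega$ is the minuscule weight of class $z$. Then \eqref{cx} holds for this $i$ as well.

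Define $x$ by \eqref{defx}. Since $q\equiv c(x)$ modulo $\Dec(G)$, the difference $\alpha-\alpha_x$ lies in $\Ext^1(\pi,\gm)$. Over the regular extension $F(P)$ it equals $\alpha$, which is unramified. So $\alpha=\alpha_x$ by Proposition \ref{inject}. By Proposition \ref{criterion}, $t(a(x,v))=0$ for every extremal pair.

Let $i$ be as in (a) or (b). By Lemma \ref{fields}(1), there is a lift $\theta$ with image $\pi\rtimes\Gamma_{F_i}$ over a field $K$ with $\Br(F_i)\subseteq\Br(K)$. We claim that $\cA_i^\theta$ has two vertices at which the ages of $x_i$ have different parities.

In (b), with $\omega=\omega_1$, take $(\frac12,0,0,0)$ and $(\frac12,\frac12,0,0)$. The ages are $1$ and $2$. In (a), take the barycenters of the even and of the odd vertices of $\cA_i$. They are exchanged by a rotation of the alcove, which shifts the values of $W\omega$ by $\frac12$. So each of the $|W\omega|$ fractional parts changes by $\pm\frac12$. The multiplicities are even by Lemma \ref{mult}, and $|W\omega|\equiv2\bmod4$. Hence the age changes by an odd number.

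Complete these two points to vertices $v,v'$ of $\cA^\theta$ with the same remaining components. By Lemma \ref{values}, $a(x_{S(q)},v)=a(x_{S(q)},v')$. So $a(x,v)-a(x,v')=z$, and $t(z)=0$ in $\Br(K)$. This is a contradiction.

Thus all elements of $D$ are special. Lemma \ref{values} now gives $t(z_{S(q)_\Theta})=0$ for every lift, and $S(q)\in\cU$ by Lemma \ref{fields}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The odd part is trivial by Lemma \ref{first}. No special component lies in $J$, and $\cU_0\subseteq\cU$ because $\Dec(G)\subseteq\cN(G)$. Send $q\in\cN(G)$ to the parities of the numbers $2d_i/\ell_i$, one for each orbit of special components, together with the class of $S(q)$. By Proposition \ref{classify}, this maps $\cN(G)$ onto $(\Z/2\Z)^s\oplus\cU/\cU_0$. By Proposition \ref{propDec}, the kernel is $\Dec(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
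(1) All Tits algebras are trivial, so no component is special. An even set is the sum of all the linked pairs which it contains. Grouping these pairs into $\Gamma$-orbits shows that it lies in $\cU_0$.

(2) Here $\Tr_{F'/F}\{i,j\}=[F':F]\{i,j\}$. So $\cU_0$ is generated by the linked pairs in $J$ with $t(z_i)=t(z_j)$, and it has dimension $\sum_C(|C|-k_C)$. By Lemma \ref{fields}(3), $\cU$ has dimension $\sum_C(|C|-a_C-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baek} S.~Baek, \emph{Degree three invariants for semisimple groups of types $B$, $C$, and $D$}, arXiv:1801.08845.

\bibitem{BaekE} S.~Baek, \emph{Degree $3$ unramified cohomology of classifying spaces for exceptional groups}, arXiv:1906.02087.

\bibitem{BDZ} S.~Baek, R.~Devyatov, K.~Zainoulline, \emph{The $K$-theory of versal flags and cohomological invariants of degree $3$}, arXiv:1612.07278.

\bibitem{BR} H.~Bermudez, A.~Ruozzi, \emph{Degree $3$ cohomological invariants of groups that are neither simply connected nor adjoint}, arXiv:1305.2899.

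\bibitem{BM} S.~Blinstein, A.~Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory \textbf{7} (2013), 1643--1684.

\bibitem{BD} J.-L.~Brylinski, P.~Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem{CGP} V.~Chernousov, P.~Gille, A.~Pianzola, \emph{Torsors over the punctured affine line}, Amer. J. Math. \textbf{134} (2012), 1541--1583.

\bibitem{CGR} V.~Chernousov, P.~Gille, Z.~Reichstein, \emph{Reduction of structure for torsors over semilocal rings}, Manuscripta Math. \textbf{126} (2008), 465--480; arXiv:0710.2064.

\bibitem{EKLV} H.~Esnault, B.~Kahn, M.~Levine, E.~Viehweg, \emph{The Arason invariant and mod $2$ algebraic cycles}, J. Amer. Math. Soc. \textbf{11} (1998), 73--118.

\bibitem{Gar} S.~Garibaldi, \emph{Unramified cohomology of classifying varieties for exceptional simply connected groups}, Trans. Amer. Math. Soc. \textbf{358} (2006), 359--371.

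\bibitem{GMS} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, AMS, 2003.

\bibitem{Gil} P.~Gille, \emph{Type des tores maximaux des groupes semi-simples}, J. Ramanujan Math. Soc. \textbf{19} (2004), 213--230.

\bibitem{Kahn} B.~Kahn, \emph{Classes de cycles motiviques \'etales}, Algebra Number Theory \textbf{6} (2012), 1369--1407.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem{LM} D.~Laackman, A.~Merkurjev, \emph{Degree three cohomological invariants of reductive groups}, Comment. Math. Helv. \textbf{91} (2016), 493--518.

\bibitem{Mer02} A.~Merkurjev, \emph{Unramified cohomology of classifying varieties for classical simply connected groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 445--476.

\bibitem{Mer16} A.~Merkurjev, \emph{Degree three cohomological invariants of semisimple groups}, J. Eur. Math. Soc. \textbf{18} (2016), 657--680.

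\bibitem{MerNR} A.~Merkurjev, \emph{Unramified degree three invariants of reductive groups}, Adv. Math. \textbf{293} (2016), 697--719.

\bibitem{MerA} A.~Merkurjev, \emph{Cohomological invariants of central simple algebras}, Izv. Math. \textbf{80} (2016), 869--883.

\bibitem{MerRR} A.~Merkurjev, \emph{Invariants of algebraic groups and retract rationality of classifying spaces}, Proc. Sympos. Pure Math. \textbf{94} (2017), 277--294.

\bibitem{MerA2} A.~Merkurjev, \emph{Unramified degree three invariants for reductive groups of type $A$}, J. Algebra \textbf{502} (2018), 49--60.

\bibitem{Rag} M.~S.~Raghunathan, \emph{Tori in quasi-split groups}, J. Ramanujan Math. Soc. \textbf{19} (2004), 281--287.

\bibitem{Tits} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971), 196--220.

\bibitem{Tot} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67} (1999), 249--281.

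\bibitem{Zhao} Y.~Zhao, \emph{\'Etale metaplectic covers of reductive group schemes}, arXiv:2204.00610.

\end{thebibliography}

\end{document}
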